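\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,framed}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\NP}{\textbf{NP}}
\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short hardness proof for finding\\ non-orientable surfaces in $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burton, de Mesmay and Wagner showed that it is NP-hard to decide whether a triangulated closed $3$-manifold contains the non-orientable surface of a given Euler genus. We give a short proof of their theorem, by a reduction from \textsc{Max Cut} whose correctness comes down to counting intersection points mod $2$. The instances that we produce have odd genus and an orientable ambient manifold.
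\end{abstract}

\section{Introduction}

Orientable surfaces all fit inside a ball, so their mere presence says nothing about a $3$-manifold. Non-orientable surfaces are more selective. Determining which of them occur in a given manifold is a classical question, answered for lens spaces by Bredon and Wood~\cite{bw} and recently for Sol manifolds by Du and Wang~\cite{dw}. This article is about its algorithmic form.

\begin{framed}
\textsc{Non Orientable Surface Embeddability}

\textbf{Input}: A triangulated closed $3$-manifold $M$ and an integer $g$.

\textbf{Question}: Is there an embedded non-orientable surface of Euler genus $g$ in $M$?
\end{framed}

Burton, de Mesmay and Wagner~\cite{bdmw} proved that this problem is \NP-hard, and theirs is the only proof that we are aware of. It adapts the reduction of Agol, Hass and Thurston~\cite{aht} for knot genus: an instance of \textsc{One-in-Three SAT} is encoded in a branched $2$-complex, which is thickened and then doubled. To read a truth assignment off an embedded surface, one projects the surface back to the complex, where it is no longer embedded. The delicate point is to show that this projection has odd degree on a distinguished piece, which takes a comparison of two Mayer--Vietoris sequences and a cup product computation. The pieces of odd degree are then reassembled into an auxiliary surface, whose genus is bounded by a second cup product argument.

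\subparagraph*{Our result.} We give a more direct proof of this theorem, in the following form.

\begin{theorem}\label{T:main}
Deciding \textsc{Non Orientable Surface Embeddability} is \NP-hard, even when $g$ is odd and $M$ is orientable.
\end{theorem}

A separate result of~\cite{bdmw}, which we neither use nor reprove, places the case of odd $g$ in \NP. Since our instances have odd genus, Theorem~\ref{T:main} also supplies the hardness half of the resulting \NP-completeness statement.

We start from a connected sum of $\RP^3$ and copies of $S^2\times S^1$, and draw in it one closed curve for each edge of a graph. We then alter the manifold near these curves, so that a surface must pay a large amount of genus for every curve that it meets an odd number of times. Two features make this easy to analyze. First, the edges impose no relation in homology, so there is visibly a single class of order $2$. Second, the price is so high that a crude estimate of all the other contributions to the genus is enough. The surface stays in the $3$-manifold throughout, and we need no branched complex, no projection or degree, and no auxiliary surface.

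Several of the ingredients have precedents. Charging for a combinatorial choice with handles, and detecting the choice mod $2$, comes from~\cite{aht}. The use of the curve of order $2$ on a surface of odd genus (Lemma~\ref{L:odd}) is taken from~\cite{bdmw}, where the reader is also referred to Hempel~\cite[Lemma~5.1]{hempel}. Lemma~\ref{L:genus} is a geometric version of the classical fact, used in~\cite{bdmw} as well, that maps of odd degree cannot increase the genus. Finally, cut and decoding problems were used by Chambers, Erickson and Nayyeri~\cite{cen} and by Chen and Freedman~\cite{cf} to show that it is hard to minimize the size, rather than the genus, of a cycle in a mod $2$ homology class.

\section{Preliminaries}

We assume only basic homology~\cite{hatcher} and general position. Everything is piecewise linear. This does not affect the problem, since a closed surface topologically embedded in a triangulated $3$-manifold can be approximated by a homeomorphic polyhedral one~\cite{bing}. A \emphdef{triangulation} is a finite set of tetrahedra with their faces glued in pairs. The reader who prefers simplicial complexes may subdivide barycentrically twice.

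Unless we say otherwise, a \emphdef{surface} $S$ is closed and connected, and its \emphdef{genus} is the Euler genus $2-\chi(S)=\dim H_1(S;\Z_2)$. By the classification of surfaces, a surface of odd genus is the union of a M\"obius band and an orientable surface along their common boundary circle. In particular it is non-orientable.

Homology has integer coefficients when none are displayed. If $S$ is a surface embedded in a closed $3$-manifold $M$ and $x\in H_1(M)$, the \emphdef{intersection number} $S\cdot x\in\Z_2$ is the parity of the number of points in which $S$ meets a transverse cycle representing $x$. It is additive in $x$, so it depends only on $x$ mod $2$. We use the same notation for the mod $2$ intersection form on $H_1(S;\Z_2)$.

\section{Hardness result}

Given a set $U$ of vertices of a graph, call an edge \emphdef{cut} if exactly one of its endpoints is in $U$, and \emphdef{uncut} otherwise. We prove Theorem~\ref{T:main} by reducing from the following \NP-complete problem~\cite{gjs}, which we phrase in terms of uncut edges.

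\begin{framed}
\textsc{Max Cut}

\textbf{Input}: A simple graph $G$ with vertices $1,\dots,n$ and $m$ edges, and an integer $0\le k\le m$.

\textbf{Question}: Is there a set of vertices that leaves at most $k$ edges uncut?
\end{framed}

\subsection{The gadget}

Fix an instance $(G,k)$, and set
\[
h=m+1,\qquad g=1+2m+2hk=2h(k+1)-1.
\]
Note that $g$ is odd. Let $F$ be a disk with $h$ orientable handles. The manifold $M$ is obtained as follows.

\smallskip
\textbf{First step: the vertices.} Let $N$ be the connected sum of $\RP^3$ and $n$ copies of $S^2\times S^1$. The first summand contains a projective plane $\Sigma_0$, and the others contain non-separating spheres $\Sigma_1,\dots,\Sigma_n$. These $n+1$ surfaces are disjoint, and their union has connected complement. The group $H_1(N)=\Z_2\oplus\Z^n$ has one generator for each summand. We denote them by $x_0,x_1,\dots,x_n$, so that $x_0$ has order $2$, and $\Sigma_i\cdot x_j=1$ exactly when $i=j$.

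\smallskip
\textbf{Second step: the edges.} Choose disjoint simple closed curves $K_e$ in $N$, one for each edge $e=ij$, such that $K_e$ crosses each of $\Sigma_0$, $\Sigma_i$ and $\Sigma_j$ once and misses the other spheres. These crossings determine the class of $K_e$ mod $2$:
\begin{equation}\label{E:class}
[K_e]\equiv x_0+x_i+x_j \pmod 2.
\end{equation}

\textbf{Third step: the price.} Take disjoint thin tubes $V_e=D^2\times S^1$ around the curves $K_e$, so that the three surfaces crossed by $K_e$ meet $V_e$ in disks of the form $D^2\times\{\theta\}$. Identifying $\partial D^2$ with $\partial F$, replace each $V_e$ by a copy of $F\times S^1$. We call this copy the \emphdef{block} of $e$, and its circles $\{p\}\times S^1$ the \emphdef{fibers}. The result is a closed orientable $3$-manifold $M$.

\smallskip
The reduction is correct for any choice of curves and tubes. The only purpose of the next lemma is to exhibit a choice that is easy to triangulate.

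\begin{lemma}\label{L:complexity}
For a suitable choice of curves and tubes, $M$ can be triangulated in time polynomial in $n+m$.
\end{lemma}

\begin{proof}
In a rectangle $R$ tiled by unit squares, mark one square $D_e$ for each edge, in a horizontal row, with gaps of $10$ between them and to $\partial R$. For each vertex $i$, form a comb-shaped disk $C_i$ out of squares: it consists of a bar running below the row and, for each edge $e$ at $i$, a tooth containing $D_e$ in its interior. The spacing leaves room for the squares surrounding $C_i$ to form an annulus $A_i$ that misses $\partial R$ and all the marked squares. View $S^1$ as the cycle $\mathbb{R}/(2n+2)\Z$, and modify $R\times S^1$ in two ways.
\begin{itemize}
\item Attach a solid torus to its boundary, with meridian the curve that follows $\partial R$ once and advances half a turn along $S^1$ at each of the four corners. This curve winds twice around $S^1$, so we obtain $L(2,1)=\RP^3$. The curve $\partial R\times\{0\}$ winds twice around the new solid torus, and hence bounds a M\"obius band in it. This band and $R\times\{0\}$ form $\Sigma_0$.
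\item For $i=1,\dots,n$, replace $A_i\times[2i,2i+1]$ by a solid torus with meridian $\partial C_i\times\{2i\}$. These are $0$-surgeries on unknots lying in disjoint balls that miss $\Sigma_0$, so each one adds a summand $S^2\times S^1$. The disk $C_i\times\{2i\}$ and a meridian disk form $\Sigma_i$.
\end{itemize}
This is a model of $N$ in which we can take $V_e=D_e\times S^1$. So $M$ is given by the same recipe, once every $D_e$ has been replaced by a copy of $F$ with $O(h)$ triangles and four boundary edges.

Apart from the $n+1$ new solid tori, $M$ then consists of polynomially many cubes and triangular prisms, which we subdivide barycentrically. Each meridian is a simple cycle of edges on a boundary torus. We cone it off to get a meridian disk, and then cone off the sphere formed by the cut torus and the two sides of this disk. This triangulates the missing solid torus in linear time.
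\end{proof}

\subsection{Proof of the reduction: from a cut to a surface}

\begin{proposition}\label{P:easy}
If a set $U$ of vertices leaves at most $k$ edges uncut, then $M$ contains a non-orientable surface of genus $g$.
\end{proposition}

\begin{proof}
Take the union of $\Sigma_0$ and the spheres $\Sigma_i$ with $i\in U$, and delete the disks lying in the tubes. On the boundary of the block of $e$ this leaves one, two or three parallel circles $\partial F\times\{\theta\}$, and there are two exactly when $e$ is cut. If there are at least two, join two consecutive ones by the annulus between them in $\partial F\times S^1$. A circle is left over exactly when $e$ is uncut, and we cap it with $F\times\{\theta\}$.

We obtain a closed, possibly disconnected, surface embedded in $M$. Let $S$ be the component that contains the punctured $\Sigma_0$. Say that it also contains $s$ punctured spheres, $r\le m$ annuli and $c\le k$ caps. An annulus replaces two disks and so lowers $\chi$ by $2$, while a cap replaces one disk and lowers $\chi$ by $2h$. Thus $\chi(S)=1+2s-2r-2hc$, and the genus of $S$ is the odd number
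\[
1-2s+2r+2hc\;\le\;1+2m+2hk\;=\;g.
\]
So $S$ is non-orientable, and adding small handles raises its genus to exactly $g$.
\end{proof}

\subsection{Proof of the reduction: from a surface to a cut}

\begin{proposition}\label{P:hard}
If $M$ contains a surface $S$ of genus $g$, then some set of vertices leaves at most $k$ edges uncut.
\end{proposition}

\subparagraph*{Outline of the proof.} The classes $x_i$ survive in $M$ (Lemma~\ref{L:homology}), and we put the vertex $i$ on one side of the cut or the other according to the value of $S\cdot x_i$. Odd genus forces $S\cdot x_0=1$ (Lemma~\ref{L:odd}). By~\eqref{E:class}, the fibers of every uncut edge then meet $S$ an odd number of times, which costs genus $2h$ per edge (Lemma~\ref{L:genus}).

\subparagraph*{Three lemmas.} We begin by checking that the blocks create no torsion.

\begin{lemma}\label{L:homology}
There is an isomorphism $H_1(M)\cong H_1(N)\oplus\Z^{2hm}$ under which the fibers of the block of $e$ represent $[K_e]\in H_1(N)$.
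\end{lemma}

\begin{proof}
Let $Q$ be $D^2$ or $F$. Then $H_1(Q\times S^1)=H_1(Q)\oplus\Z$, where $\Z$ is generated by a fiber on the boundary, and $\partial Q$ is null-homologous in $Q$. By Mayer--Vietoris, gluing $Q\times S^1$ to a manifold along a boundary torus therefore has two effects on $H_1$: it kills the class of $\partial Q$, and it adds a direct summand $H_1(Q)$.

Both $N$ and $M$ arise by $m$ such gluings from the complement $X$ of the open tubes. Hence $H_1(N)$ is the quotient of $H_1(X)$ by the meridians of the tubes, and $H_1(M)$ is the direct sum of the same quotient and $m$ copies of $H_1(F)=\Z^{2h}$. A fiber on $\partial V_e$ lies in $X$, and it is homologous to $K_e$ in $N$ and to all the fibers of its block in $M$.
\end{proof}

From now on we regard the $x_i$ and the $[K_e]$ as elements of $H_1(M)\cong\Z_2\oplus\Z^{n+2hm}$. The only element of order $2$ in this group is $x_0$.

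\begin{lemma}\label{L:odd}
Every surface $S\subset M$ of odd genus satisfies $S\cdot x_0=1$.
\end{lemma}

\begin{proof}
Split $S$ into a M\"obius band with core $\alpha$ and an orientable surface. The boundary of the band is homologous to $2\alpha$ and bounds the orientable part, so $2[\alpha]=0$. The curve $\alpha$ reverses the orientation of $S$ but not that of $M$, so it exchanges the two local sides of $S$. It can thus be pushed off $S$ except at a single crossing, and $S\cdot[\alpha]=1$. In particular $[\alpha]\neq0$ in $H_1(M)$, which forces $[\alpha]=x_0$.
\end{proof}

\begin{lemma}\label{L:genus}
If a surface $S\subset M$ satisfies $S\cdot[K_e]=1$ for $u$ different edges $e$, then its genus is at least $2hu$.
\end{lemma}

\begin{proof}
Each handle of $F$ carries two simple closed curves $a$ and $b$ that cross at a single point $p$, and the curves of different handles are disjoint. In the $u$ blocks under consideration, this gives $hu$ mutually disjoint pairs of two-sided tori $a\times S^1$ and $b\times S^1$. The tori of a pair cross along the fiber $\{p\}\times S^1$.

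Put $S$ in general position with respect to these tori. Each pair cuts out two $1$-cycles $A$ and $B$ on $S$. They cross exactly where $S$ meets $\{p\}\times S^1$, so $A\cdot B=1$. They are two-sided in $S$ because the tori are two-sided in $M$, so $A\cdot A=B\cdot B=0$. Cycles coming from different pairs are disjoint. The intersection matrix of these $2hu$ cycles is therefore a direct sum of copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. It is invertible, so the cycles are linearly independent in $H_1(S;\Z_2)$, whose dimension is the genus of $S$.
\end{proof}

\subparagraph*{Concluding the proof.}

\begin{proof}[Proof of Proposition~\ref{P:hard}]
Let $U$ be the set of vertices $i$ with $S\cdot x_i=1$, and let $u$ be the number of edges that it leaves uncut. Since $g$ is odd, Lemma~\ref{L:odd} and Equation~\eqref{E:class} give, for every edge $e=ij$,
\[
S\cdot[K_e]=1+S\cdot x_i+S\cdot x_j .
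\]
This equals $1$ whenever $e$ is uncut. Lemma~\ref{L:genus} now yields $2hu\le g<2h(k+1)$, and so $u\le k$.
\end{proof}

By Propositions~\ref{P:easy} and~\ref{P:hard}, the instances $(G,k)$ and $(M,g)$ have the same answer, and by Lemma~\ref{L:complexity} the second can be computed from the first in polynomial time. As $g$ is odd and $M$ is orientable, Theorem~\ref{T:main} is proved.

\end{document}
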